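# Vibrational Stabilizability: Beyond Averaging for Systems with a Prescribed Sparsity Pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vibrational control stabilizes a linear system in open loop by adding zero-mean oscillations to its parameters. If every entry of the system matrix may oscillate, stabilizability is decided by the sign of the trace. If only prescribed entries may oscillate, as in a network, a necessary and sufficient condition has been missing. In this work, we determine the best achievable growth rate for every matrix and every pattern of entries. On each irreducible block, it is the average real part of the $\kappa$ rightmost eigenvalues, where $\kappa$ is the lowest order of a compound system with an invariant cone. We present examples with edge and node vibrations, where this formula becomes an explicit graph condition.

## I. Introduction

Oscillating parameters can stabilize an equilibrium without any measurement of the state, as the inverted pendulum with a vibrating pivot shows. Meerkov turned this effect into a design principle [1]. He proved that a nonderogatory matrix can be stabilized by zero-mean oscillations of its entries if and only if its trace is negative. Related results exist for nonlinear systems [2], random oscillations [3], scalar equations of order $n$ [4]–[6], and zero-mean feedback gains [7].

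In most applications only some entries can be actuated. In a network, for example, one can modulate an existing edge but not a missing one. Nobili et al. [8] formulated this structured problem, gave a sufficient graph condition, and asked for a necessary and sufficient one. Qin et al. [9] obtained more general sufficient conditions. Both works use first-order averaging to remove edges until the graph is acyclic. This method does not detect every stabilizing input, and it cannot certify that none exists.

In this work, we solve the structured problem for an arbitrary pattern. We also allow any family of parameters that enter the system matrix with rank one. Instead of averaging, we study how the transition matrix acts on $k$-dimensional volumes. If this action preserves a cone, zero-mean inputs cannot reduce the growth rate of such volumes. If it does not, they can close the gap between the $k$-th and the $(k+1)$-th growth rate.

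Time-varying sparse systems are also studied in [10], [11], and periodic output feedback is the subject of Brockett's problem [12]. Our problem differs from these because both the drift and the mean of the input are fixed. Our lower bound extends Kingman's convexity argument [13], which is known to show that fluctuations do not help cooperative systems [14], [15]. Invariant cones in exterior powers characterize the controllability of bilinear systems [17], building on [16]. We show that they also determine the optimal rate under a zero-mean constraint.

We make four contributions. First, we give a formula for the optimal rate, and hence a necessary and sufficient condition for vibrational stabilizability (Theorem 1). Second, for off-diagonal patterns we show that this rate can be approached at any prescribed frequency, and that a single edge is generically enough in a strongly connected network. Third, we classify the strongly connected networks with vibrating nodes, for which exactly four cases occur. Finally, we answer the question in [8]: a network is vibrationally stabilizable if and only if each strongly connected component has negative trace.

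Section II states the problem and explains why averaging is not enough. Section III treats irreducible systems. Sections IV and V apply the results to edge and node vibrations. Section VI covers general systems, and Section VII concludes.

## II. Motivation

Consider the system
$$
\dot x=\Big(A+\sum_{l=1}^m u_l(t)B_l\Big)x,\qquad x\in\mathbb R^n, \tag{1}
$$
with real matrices and a locally integrable input $u$.

**Assumption 1.** Each $B_l=b_lc_l^T$ has rank one.

A pattern $\mathcal E\subseteq\{1,\dots,n\}^2$ corresponds to the matrices $E_{ij}=e_ie_j^T$ with $(i,j)\in\mathcal E$. Assumption 1 also covers the edge weights of a Laplacian. After rescaling $u_l$, each $B_l$ is either *nilpotent*, $B_l^2=0$, or a *projector*, $B_l^2=B_l$.

Let $\Phi_u(t)$ be the transition matrix of (1) from time $0$, and let $U(t)=\int_0^tu$. The input has *zero mean* if $U(t)/t\to0$. Define
$$
\chi(u):=\limsup_{t\to\infty}\frac1t\log\|\Phi_u(t)\|,\qquad \chi^*:=\inf\{\chi(u): u\text{ has zero mean}\},
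$$
where $\|\cdot\|$ is the spectral norm. We call (1) *vibrationally stabilizable* if a smooth periodic zero-mean input makes it asymptotically stable. We order the eigenvalues of $A$ by decreasing real part and write
$$
\alpha_k(A):=\operatorname{Re}\lambda_1+\dots+\operatorname{Re}\lambda_k .
$$
Liouville's formula and the input $u=0$ give
$$
\frac{\operatorname{tr}A}{n}=\frac{\alpha_n(A)}{n}\le\chi^*\le\alpha_1(A). \tag{2}
$$

The standard design takes $u(t)=\epsilon^{-1}v(t/\epsilon)$ and averages $A$ along the fast motion. Consider a directed ring with $n\ge3$ nodes and one vibrating edge $N=E_{1n}$. Since $NAN=0$, the matrix $e^{-sN}Ae^{sN}$ is affine in $s$, so every average of it is similar to $A$. First-order averaging thus predicts that the vibration has no effect. We will see that $\chi^*$ in fact equals the lower bound in (2).

Conversely, if $A$ has positive off-diagonal entries and only the diagonal vibrates, then $\chi^*$ equals the upper bound in (2) [14], [15]. A general criterion has to explain both extremes, as well as the values between them.

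## III. Vibrational Control of an Irreducible System

In this section we make the following assumption, which is removed in Section VI.

**Assumption 2.** We have $m\ge1$, and no subspace other than $\{0\}$ and $\mathbb R^n$ is invariant under $A$ and all $B_l$.

### A. Words and compound systems

A *word* is a finite product
$$
g=e^{t_rA}e^{s_rB_{l_r}}\cdots e^{t_1A}e^{s_1B_{l_1}}e^{t_0A},\qquad t_a\ge0,\ s_a\in\mathbb R. \tag{3}
$$
Its *duration* is $T=\sum_at_a$. Its *charge* is the vector $q\in\mathbb R^m$ with $q_l=\sum_{a:\,l_a=l}s_a$. Words describe impulsive inputs, and they can replace ordinary inputs.

**Lemma 1.**
1. A word of duration $T>0$ and charge $q$ is a limit of matrices $\Phi_u(T)$, where $u$ is smooth, has compact support in $(0,T)$, and satisfies $U(T)=q$.
2. For every input $u$, the matrix $\Phi_u(T)$ is a limit of words of duration $T$ and charge $U(T)$.

*Proof.* See Appendix A. ∎

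Let $\mathfrak g$ be the Lie algebra generated by $A$ and the $B_l$. Let $\mathfrak h\subseteq\mathfrak g$ be the Lie algebra generated by the matrices $B_l(\tau):=e^{-\tau A}B_le^{\tau A}$, $\tau\in\mathbb R$.

**Lemma 2.**
1. If some $B_l$ is a projector, then $\mathfrak h=\mathfrak g=\mathfrak{gl}_n(\mathbb R)$.
2. If all $B_l$ are nilpotent and $\operatorname{tr}A=0$, then $\mathfrak h=\mathfrak g$. This algebra is either $\mathfrak{sl}_n(\mathbb R)$ with $n\ge3$, or $\mathfrak{sp}(\omega)$ for a real symplectic form $\omega$.

*Proof.* See Appendix B. ∎

We write $M^{(k)}$ and $M^{[k]}$ for the multiplicative and additive compounds of $M$. They act on $\Lambda^k\mathbb R^n$ and satisfy $(e^M)^{(k)}=e^{M^{[k]}}$. If $\sigma_1\ge\dots\ge\sigma_n$ are the singular values of $M$, then $\|M^{(k)}\|=\sigma_1\cdots\sigma_k$. The eigenvalues of $A^{[k]}$ are the sums of $k$ eigenvalues of $A$, and $\mathfrak{gl}_n(\mathbb R)$ acts irreducibly on $\Lambda^k\mathbb R^n$. If $B_l$ is a projector, then so is $Q_l:=B_l^{[k]}$, and
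$$
(e^{sB_l})^{(k)}=(I-Q_l)+e^sQ_l. \tag{4}
$$

### B. The positivity index

A cone is *proper* if it is closed, convex, pointed, and has nonempty interior.

**Definition 1.** System (1) is *$k$-positive* if some proper cone $K\subset\Lambda^k\mathbb R^n$ satisfies $g^{(k)}K\subseteq K$ for every word $g$. The *positivity index* $\kappa$ is the smallest such $k\ge1$.

Words have positive determinant, so $\kappa\le n$. When $K$ is the positive orthant, this is the $k$-positivity of [18]. The next result replaces the unknown cone by the sign of explicit determinants.

**Proposition 1 (Test for positivity).** Let $1\le k<n$.

1. If (1) is $k$-positive, then the $B_l$ are commuting projectors. In particular, $\kappa=n$ whenever some $B_l$ is nilpotent.
2. If some $B_l$ is a projector, the following are equivalent:
   - (a) System (1) is $k$-positive.
   - (b) There are nonzero $v,w\in\Lambda^k\mathbb R^n$ with $w^Tg^{(k)}v\ge0$ for all words $g$.
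   - (c) $\operatorname{Re}\lambda_k>\operatorname{Re}\lambda_{k+1}$, and $\det(WgV)\ge0$ for all words $g$.

Here $V\in\mathbb R^{n\times k}$ and $W\in\mathbb R^{k\times n}$ factor the spectral projector $VW$ of $A$ for $\lambda_1,\dots,\lambda_k$, with $WV=I$.

*Proof.* 1) Let $\mathfrak k$ be the Lie algebra of the closed group $\{g: g^{(k)}K=K\}$. It contains every $B_l$, because $e^{sB_l}$ is a word for all real $s$.

Suppose that $\mathfrak k$ contains a nilpotent $N$ of rank one. Then $(I+sN^{[k]})K\subseteq K$ for all $s$, so $\pm N^{[k]}K\subseteq K$. Since $K$ is proper, $N^{[k]}=0$. This is false for $k<n$, as $N$ is similar to $E_{12}$. Hence all $B_l$ are projectors.

For two of them, $P$ and $P'$, the matrices $PP'(I-P)$ and $(I-P)P'P$ are the components of $P'$ for the eigenvalues $\pm1$ of $\operatorname{ad}P$. They therefore lie in $\mathfrak k$. They are nilpotent of rank at most one, so they vanish, and $P$ commutes with $P'$.

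2) (c)⇒(b): Take $v=V^{(k)}$ and $w^T=W^{(k)}$. Then $w^Tg^{(k)}v=\det(WgV)$.

(b)⇒(a): The cone $K=\{x: w^Tg^{(k)}x\ge0\text{ for all words }g\}$ is closed, convex and invariant. The subspaces $K\cap(-K)\subseteq w^\perp$ and $K-K\ni v$ are invariant under all words, and hence under $\mathfrak g=\mathfrak{gl}_n(\mathbb R)$. By irreducibility, $K$ is proper.

(a)⇒(c): By 1), all $B_l$ are projectors. Letting $s\to\pm\infty$ in (4) shows that $Q_l$ and $I-Q_l$ preserve $K$. Take $x\in K$ and $y$ in the dual cone $K^*$. For the word (3), formula (4) gives
$$
y^Tg^{(k)}x=\sum_{J\subseteq\{1,\dots,r\}}\pi_J\exp\Big(\sum_{a\in J}s_a\Big),\qquad \pi_J\ge0,\qquad \sum_J\pi_J=y^Te^{TA^{[k]}}x. \tag{5}
$$
The number $\pi_J$ is obtained by replacing the $a$-th impulse with $Q_{l_a}$ if $a\in J$, and with $I-Q_{l_a}$ otherwise.

We claim that $y^Te^{A^{[k]}}x>0$ if $x,y\ne0$. Otherwise all $\pi_J$ vanish for all words of duration one. The term $J=\{1,\dots,r\}$ then gives
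$$
y^Te^{A^{[k]}}B_{l_r}(\tau_r)^{[k]}\cdots B_{l_1}(\tau_1)^{[k]}x=0
$$
for all $r\ge0$, all indices $l_a$, and $0\le\tau_1\le\dots\le\tau_r\le1$. By analyticity this holds for all real $\tau_a$. The vectors $B_{l_r}(\tau_r)^{[k]}\cdots B_{l_1}(\tau_1)^{[k]}x$ span a nonzero $\mathfrak h$-invariant subspace, which is the whole space by Lemma 2. Thus $y=0$, and the claim follows.

We now use the Perron–Frobenius theorem for cones [19, Ch. 1]. If a matrix maps $K\setminus\{0\}$ into the interior of $K$, its spectral radius is a simple eigenvalue that exceeds all other eigenvalues in modulus, with an eigenvector in $K$. Applied to $e^{A^{[k]}}$, this gives $\operatorname{Re}\lambda_k>\operatorname{Re}\lambda_{k+1}$. Applied also to the transpose, it shows that $v=V^{(k)}$ lies in $\pm K$ and $w=(W^{(k)})^T$ lies in $\pm K^*$. The two signs agree because $w^Tv=1$. Hence $\det(WgV)=w^Tg^{(k)}v\ge0$. ∎

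### C. A lower bound for all inputs

**Proposition 2 (Obstruction).** If (1) is $k$-positive, there are $C_0>0$ and $p\in\mathbb R^m$ such that, for all inputs $u$ and all $t\ge0$,
$$
\|\Phi_u(t)\|^k\ge C_0\exp\big(\alpha_k(A)\,t+p^TU(t)\big). \tag{6}
$$

*Proof.* For $k=n$ this follows from Liouville's formula, with $p_l=\operatorname{tr}B_l$.

For $k<n$, use (5) with the eigenvectors $x=v$ and $y=w$ from the previous proof, whose signs we may reverse together. Their eigenvalue is $\alpha_k(A)$, so
$$
\sum_J\pi_J=e^{\alpha_k(A)T},\qquad \sum_{J\ni a}\pi_J=e^{\alpha_k(A)T}p_{l_a},\qquad\text{where } p_l:=w^TQ_lv .
$$
Apply Jensen's inequality to (5), with the probabilities $e^{-\alpha_k(A)T}\pi_J$. This gives
$$
w^Tg^{(k)}v\ge\exp\big(\alpha_k(A)T+p^Tq\big)
$$
for every word of duration $T$ and charge $q$. By Lemma 1, the same bound holds for $g=\Phi_u(T)$ with $q=U(T)$. Finally, $w^Tg^{(k)}v\le\|w\|\|v\|\|g\|^k$. ∎

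### D. Reaching the bound

**Proposition 3 (Equalization of growth rates).** Suppose that some $B_l$ is a projector. For every $\delta>0$ there is a word $g$ with duration $T>0$ and zero charge such that
$$
\|g\|<\exp\big((\alpha_\kappa(A)/\kappa+\delta)T\big).
$$

*Proof.* *Step 1: A bounded family of mixing words.* For $j<\kappa$, statement (b) in Proposition 1 fails. So for all unit vectors $v,w\in\Lambda^j\mathbb R^n$, some word $\gamma$ satisfies $w^T\gamma^{(j)}v<0$. By compactness, finitely many words suffice for all $j,v,w$.

Let $\Gamma$ consist of these words with all their parameters $t_a,s_a$ multiplied by a common $\theta\in[0,1]$. Norms, durations and charges are bounded on $\Gamma$. Given $v,w$, choose the sign of $w$ so that $w^Tv\ge0$, and let $\theta$ run from $0$ to $1$. We obtain
$$
w^T\gamma^{(j)}v=0\quad\text{for some }\gamma\in\Gamma. \tag{7}
$$

*Step 2: Closing the gaps.* Consider sequences of words $g_r$ with durations $T_r\to\infty$ and charges $q_r=o(T_r)$, for which the finite limits
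$$
\beta_i=\lim_{r\to\infty}T_r^{-1}\log\|g_r^{(i)}\|,\qquad i=1,\dots,n,
$$
exist and satisfy $\beta_\kappa\le\alpha_\kappa(A)$. Let $\mathcal A$ be the set of the resulting vectors $\beta$. It is nonempty, since $g_r=e^{rA}$ gives $\beta_i=\alpha_i(A)$. The inequality $\|g^{(i)}\|\ge(\det g)^{i/n}$ gives $\beta_i\ge i\operatorname{tr}A/n$, so $F(\beta):=\sum_i\beta_i$ is bounded below on $\mathcal A$.

Fix $\eta>0$ and choose $\beta\in\mathcal A$ with $F(\beta)<\inf_{\mathcal A}F+\eta$. Put $\mu_i=\beta_i-\beta_{i-1}$, with $\beta_0=0$. This is the growth rate of $\sigma_i(g_r)$.

Fix $j<\kappa$. The singular value decomposition gives unit vectors $v_r,w_r$ with
$$
g_r^{(j)}=\|g_r^{(j)}\|\,v_rw_r^T+R_r,\qquad \|R_r\|=\|g_r^{(j)}\|\,\frac{\sigma_{j+1}(g_r)}{\sigma_j(g_r)} .
$$
Choose $\gamma_r\in\Gamma$ as in (7) for $v_r,w_r$, and set $\tilde g_r=g_r\gamma_rg_r$. The leading term of $\tilde g_r^{(j)}$ cancels. Thus, for a constant $C$ independent of $r$,
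$$
\|\tilde g_r^{(j)}\|\le C\|g_r^{(j)}\|^2\,\frac{\sigma_{j+1}(g_r)}{\sigma_j(g_r)},\qquad \|\tilde g_r^{(i)}\|\le C\|g_r^{(i)}\|^2\quad\text{for all }i .
$$
The word $\tilde g_r$ has duration $2T_r+O(1)$ and charge $o(T_r)$. These upper bounds and the determinant bound allow us to pass to a convergent subsequence. We obtain $\tilde\beta\in\mathcal A$ with $\tilde\beta_i\le\beta_i$ for all $i$, and
$$
\tilde\beta_j\le\beta_j-\tfrac12(\mu_j-\mu_{j+1}).
$$
By the choice of $\beta$, it follows that $\mu_j-\mu_{j+1}<2\eta$. This holds for every $j<\kappa$, so
$$
\beta_1=\mu_1\le\beta_\kappa/\kappa+2n\eta\le\alpha_\kappa(A)/\kappa+2n\eta .
$$

*Step 3: Removing the charge.* Multiply $g_r$ by $\prod_le^{-q_{r,l}B_l}$. This factor has zero duration and norm at most $e^{o(T_r)}$, and it cancels the charge. Take $2n\eta<\delta$ and $r$ large. ∎

**Remark 1 (Connection to Lyapunov exponents).** Sending an expanded direction to a less expanded one is the mixing idea that Bochi and Viana use for cocycles without a dominated splitting [20]. Here the mixing is done by the fixed family $\Gamma$, whose cost is negligible over long words.

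Proposition 3 may require a long period. For nilpotent inputs, any period is enough.

**Proposition 4 (Prescribed period).** Suppose that all $B_l$ are nilpotent. For every $T>0$, the matrix $e^{T\operatorname{tr}A/n}I$ is a word of duration $T$ and zero charge.

*Proof.* See Appendix C. ∎

**Corollary 1.** Under Assumptions 1 and 2,
$$
\chi^*=\frac{\alpha_\kappa(A)}{\kappa}.
$$
Smooth periodic zero-mean inputs approach this value. If all $B_l$ are nilpotent, their period can be prescribed.

*Proof.* Proposition 2 with $k=\kappa$ gives the lower bound. For the upper bound, approximate the word from Proposition 3 or 4 by Lemma 1, and repeat the input periodically. Then $\chi(u)\le T^{-1}\log\|\Phi_u(T)\|$. ∎

## IV. Example I: Edge Vibrations

The graph of $A$ has an edge from $j$ to $i\ne j$ if $a_{ij}\ne0$. We identify this edge with the entry $(i,j)$.

**Corollary 2 (Vibrating edges).** Let $n\ge2$.

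1. Suppose that the graph is strongly connected and that $\mathcal E$ contains all edges. Then $\chi^*=\operatorname{tr}A/n$. Moreover, for every $\delta>0$ there is a smooth periodic zero-mean $v$ such that $u(t)=\epsilon^{-1}v(t/\epsilon)$ satisfies $\chi(u)<\operatorname{tr}A/n+\delta$ for all small $\epsilon>0$.
2. Suppose that $\mathcal E$ contains an entry $(i,j)$ with $i\ne j$, that $(A,e_i)$ is controllable, and that $(A,e_j^T)$ is observable. Then $\chi^*=\operatorname{tr}A/n$. This value is approached with any prescribed period by vibrating this entry alone.

*Proof.* 1) By (2), it suffices to construct $v$. For distinct $i,j,l$, the group commutator of $I+sE_{ij}$ and $I+E_{jl}$ is $I+sE_{il}$. Hence the edge impulses generate $\mathrm{SL}_n(\mathbb R)$, a fact also used in [11]. Every element of this group is a product of commutators, and is therefore a word with zero duration and zero charge.

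Let $\mathcal F$ be the finite group of signed permutation matrices with determinant one. For $\eta\in(0,1)$, choose a smooth zero-mean $v$ of period one whose transition matrix $\Psi$, in the absence of $A$, does the following. It rests at each element of $\mathcal F$ for a time $(1-\eta)/|\mathcal F|$, moves between these elements along paths independent of $\eta$, and returns to $I$.

With $x=\Psi(t/\epsilon)z$, the transition matrix over one period is $I+\epsilon\bar A+O(\epsilon^2)$, where
$$
\bar A=\int_0^1\Psi^{-1}A\Psi\,d\tau=\frac1{|\mathcal F|}\sum_{f\in\mathcal F}f^TAf+O(\eta).
$$
The symmetric part of the last average commutes with the irreducible group $\mathcal F$, so it equals $(\operatorname{tr}A/n)I$. Take $\eta$ small, and then $\epsilon$ small.

2) A subspace invariant under $A$ and $E_{ij}$ either contains $e_i$ or is annihilated by $e_j^T$. By controllability and observability, it is trivial. Corollary 1 applies with $\kappa=n$. ∎

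Statement 1) has the high-frequency form used in [8], [9]. The hypotheses of 2) hold for the directed ring of Section II. By structural controllability [21], they hold for every edge of a strongly connected graph, for almost all edge weights and diagonal entries. They also hold for
$$
y^{(n)}+a_{n-1}y^{(n-1)}+\dots+a_1\dot y+(a_0+u(t))y=0,
$$
so this single coefficient achieves $\chi^*=-a_{n-1}/n$.

## V. Example II: Node Vibrations

Now let $\mathcal E$ be the whole diagonal. We call $A$ *cooperative* if a change of signs of the coordinates makes all off-diagonal entries nonnegative, and *competitive* if $-A$ is cooperative. We call $A$ a *negative ring* if $a_{ij}a_{ji}\ge0$ for all $i\neq j$, and its undirected graph is one cycle through all $n\ge3$ nodes with an odd number of negative edges. These are the negative cyclic feedback systems of [22], with couplings allowed in both directions.

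**Corollary 3 (Vibrating nodes).** Let $n\ge2$ and let the graph be strongly connected. Then $\kappa$ and $\chi^*$ are given by the first row of Table I that applies.

**Table I. Optimal rates under node vibrations**

| Matrix $A$ | Index $\kappa$ | Optimal rate $\chi^*$ |
|---|---|---|
| Cooperative | $1$ | $\operatorname{Re}\lambda_1$ |
| Negative ring | $2$ | $(\operatorname{Re}\lambda_1+\operatorname{Re}\lambda_2)/2$ |
| Competitive | $n-1$ | $(\operatorname{tr}A-\operatorname{Re}\lambda_n)/(n-1)$ |
| Any other | $n$ | $\operatorname{tr}A/n$ |

*Proof.* Subspaces invariant under all $E_{ll}$ are coordinate subspaces, so Assumption 2 holds. It remains to find $\kappa$.

Let $k<n$. An invariant proper cone is preserved by all products of $k$ distinct projectors $Q_l$, and these are the coordinate projectors of $\Lambda^k\mathbb R^n$. The cone is therefore an orthant. Hence (1) is $k$-positive if and only if $A^{[k]}$ is cooperative.

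For $k=1$ this says that $A$ is cooperative. For $k=n-1$ it says that $A$ is competitive, since $A^{[n-1]}$ equals $(\operatorname{tr}A)I-A^T$ up to the order and signs of the basis vectors.

In general, an orthant is described by an alternating function $\tau$, with values $\pm1$, on ordered $k$-tuples of distinct nodes. It is invariant exactly when
$$
\tau(i,L)\,\tau(j,L)\,a_{ij}\ge0 \tag{8}
$$
for all $i\ne j$ and all $(k-1)$-tuples $L$ that avoid $i$ and $j$. Then $a_{ij}a_{ji}\ge0$, so each undirected edge has a sign. View a tuple as $k$ labelled tokens on the graph, as in [23]. By (8), moving a token along an edge to a free node multiplies $\tau$ by the sign of that edge.

Let $2\le k\le n-2$, and suppose that a node $o$ has three neighbours $a,b,c$. Place $k-2$ tokens outside these four nodes, and move the other two as follows:
$$
(a,b)\to(o,b)\to(c,b)\to(c,o)\to(c,a)\to(o,a)\to(b,a).
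$$
Each of the three edges is used twice, so $\tau$ does not change. This contradicts that $\tau$ is alternating. The undirected graph is thus a path or a cycle, and $A$ is either cooperative or a negative ring.

Conversely, a negative ring can be relabelled and its coordinate signs changed so that the edges $\{i,i+1\}$ are positive and $\{1,n\}$ is negative. Then $\tau(i,j)=\operatorname{sgn}(j-i)$ satisfies (8) with $k=2$. Corollary 1 completes the proof. ∎

For example, the matrix
$$
A=-dI-\begin{bmatrix}0&2&2\\2&0&7\\2&7&0\end{bmatrix}
$$
is competitive but not cooperative, and has eigenvalues $7-d$, $1-d$ and $-8-d$. It is asymptotically stable exactly for $d>7$. Node vibrations stabilize it exactly for $d>4$, and edge vibrations exactly for $d>0$.

**Remark 2 (Connection to impulse responses).** If only some nodes vibrate, test (c) in Proposition 1 is an infinite family of inequalities, and we do not claim that it is decidable. The difficulty is already present for $k=1$ and one node. Let $B_1=E_{11}$, and partition $A$ into blocks of sizes $1$ and $n-1$. Under Assumption 2,
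$$
\kappa=1\iff A_{12}e^{tA_{22}}A_{21}\ge0\ \text{ for all }t\ge0,
$$
which is a form of the positivity problem studied in [24].

Indeed, an invariant proper cone is preserved by $B_1$ and $I-B_1$, so up to sign it is $\mathbb R_+\times K_0$. Invariance gives $A_{21}\in K_0$ and $A_{12}K_0\subseteq\mathbb R_+$. It also gives $e^{tA_{22}}K_0\subseteq K_0$, by taking the limit of $((I-B_1)e^{tA/r})^r$. Conversely, if the inequality holds, the cone
$$
\{(y,z): y\ge0,\ A_{12}e^{tA_{22}}z\ge0\text{ for all }t\ge0\}
$$
is preserved by $e^{sB_1}$, by the flow of the block-diagonal part of $A$, and by the off-diagonal part. It is thus preserved by all words, and (b) holds with $v=w=e_1$.

## VI. Vibrational Control of Multiple Blocks

### A. Active and inert blocks

We now drop Assumption 2. Choose a basis in which $A$ and all $B_l$ are block upper triangular, with diagonal blocks $A_\nu$ and $B_{l,\nu}$, and in which every block $\nu$ is of one of two types:

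- It is *inert* if $B_{l,\nu}=0$ for all $l$. We then set $\rho_\nu:=\alpha_1(A_\nu)$.
- It is *active* if $A_\nu$ and the nonzero $B_{l,\nu}$ satisfy Assumption 2. We then set $\rho_\nu:=\alpha_{\kappa_\nu}(A_\nu)/\kappa_\nu$, where $\kappa_\nu$ is its positivity index.

Such a basis can be computed by linear algebra. An invariant subspace either contains some $b_l$ or is annihilated by all $c_l^T$. A system with $m\ge1$ is therefore reducible exactly when some $b_l$ generates a proper invariant subspace, or when $A$ with the outputs $c_l^Tx$ has a nonzero unobservable subspace. In either case we split along this subspace and repeat.

### B. A necessary and sufficient condition

**Theorem 1 (Optimal rate for arbitrary patterns).** Let Assumption 1 hold, and let $\rho:=\max_\nu\rho_\nu$.

1. **Lower bound:** There are $C_1,C_2>0$ such that, for every input $u$ and all $t\ge0$,
$$
\|\Phi_u(t)\|\ge C_1\exp\big(\rho t-C_2\|U(t)\|\big).
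$$
2. **Achievability:** For every $\delta>0$, some smooth periodic zero-mean input satisfies $\chi(u)<\rho+\delta$. If all $B_l$ are nilpotent, its period can be prescribed.
3. **Stabilizability:** We have $\chi^*=\rho$. System (1) is vibrationally stabilizable if and only if $\rho<0$.

*Proof.* 1) The matrix $\Phi_u(t)$ is block triangular, and its diagonal blocks are the transition matrices of the block systems. Take a block with $\rho_\nu=\rho$. If it is active, apply Proposition 2. If it is inert, use $\|e^{tA_\nu}\|\ge e^{\rho t}$.

2) The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. So each $B_l$ is nonzero in at most one diagonal block, where it has rank one. Different active blocks are thus driven by disjoint sets of inputs.

For each active block, Proposition 3 or 4 gives a word with zero charge, duration $T_\nu>0$, and norm less than $e^{(\rho+\delta)T_\nu}$. The inequality is strict, so we may perturb the word to make $T_\nu$ rational. After taking powers, all these words have a common duration $T$. If all $B_l$ are nilpotent, Proposition 4 provides any common duration directly.

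Apply Lemma 1 to each block, set the remaining inputs to zero, and extend periodically. Every diagonal block of $\Phi_u(T)$ then has spectral radius less than $e^{(\rho+\delta)T}$. Hence $\chi(u)<\rho+\delta$.

3) Statements 1) and 2) give $\chi^*=\rho$, and they give exponential stability if $\rho<0$. If $\rho\ge0$, statement 1) excludes asymptotic stability for every input with bounded $U$. This includes all periodic zero-mean inputs. ∎

**Corollary 4 (Off-diagonal patterns).** If $\mathcal E$ contains no diagonal entry, then (1) is vibrationally stabilizable if and only if every inert block is Hurwitz and every active block has negative trace. In that case it can be stabilized with any prescribed period.

*Proof.* The nonzero $B_{l,\nu}$ are nilpotent, so each $\kappa_\nu$ equals the size of its block by Proposition 1. ∎

This test needs only finitely many arithmetic operations and sign tests. We can now answer the question in [8].

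**Corollary 5 (Networks).** Let $\mathcal E$ consist of all edges and any set of diagonal entries. Then
$$
\chi^*=\max_{\mathcal C}\ \frac1{|\mathcal C|}\sum_{i\in\mathcal C}a_{ii},
$$
where $\mathcal C$ ranges over the strongly connected components, including single nodes. The network is vibrationally stabilizable if and only if this number is negative. It is then stabilized by an input $\epsilon^{-1}v(t/\epsilon)$ for all small $\epsilon>0$.

*Proof.* Ordering the components makes $A$ and all $B_l$ block triangular. A single node $i$ has $\rho_\nu=a_{ii}$. In a larger component, a nonzero invariant subspace contains some $e_i$, and hence all of them by following the edges. So the block is active, and it has nilpotent inputs. Apply Theorem 1, and use Corollary 2 in each component for the last claim. ∎

In particular, under the standing assumption $a_{ii}<0$ of [8], every network is vibrationally stabilizable. No acyclicity condition is needed.

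**Remark 3 (Connection to stabilization by noise).** An integrable stationary ergodic input with zero expectation has zero mean almost surely. A periodic input with a uniformly random phase is such a process. Hence $\rho$ is also the optimal Lyapunov exponent under stationary ergodic noise, which extends [3] to prescribed patterns.

## VII. Conclusion and Outlook

We have determined the best growth rate that zero-mean vibrations of prescribed entries can achieve. After a block decomposition, the only obstructions are inert modes and invariant cones of compound systems. For off-diagonal patterns, and for networks in which all edges or all nodes vibrate, the resulting stabilizability condition is a finite test.

Some questions remain open. Our results place no bound on the input amplitude, and it would be useful to know the amplitude required for a given rate. Inputs of higher rank, which tie several entries to one signal, are not covered. Finally, the complexity of computing $\kappa$ when only some nodes vibrate is unresolved, as explained in Remark 2.

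## Appendix A: Proof of Lemma 1

1) Perturb the $t_a$, keeping their sum, so that they are all positive. Replace each impulse by a smooth bump of constant sign in channel $l_a$, with integral $s_a$ and width $\eta$. By Grönwall's inequality, the transition matrix across this bump is $e^{s_aB_{l_a}}+O(\eta)$. Let $\eta\to0$.

2) Divide $[0,T]$ into short intervals $J$, and let $\zeta_J=\int_J(\|A\|+\sum_l|u_l|\|B_l\|)$. Compare the transition matrix across $J$ with the word
$$
e^{|J|A}\prod_l\exp\Big(B_l\int_Ju_l\Big).
$$
Both have norm at most $e^{\zeta_J}$, and both equal $I+\int_J(A+\sum_lu_lB_l)+O(\zeta_J^2)$. By telescoping, the total error is $O(\sum_J\zeta_J^2)$. This tends to zero with the mesh, because $u$ is integrable. ∎

## Appendix B: Proof of Lemma 2

The algebra $\mathfrak h$ contains the $B_l$ and is invariant under $\operatorname{ad}A$. It is thus a nonzero ideal of $\mathfrak g$.

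1) Choose coordinates in which the projector is $E_{11}$, and let $\mathcal X=\{x: x_1=0,\ xe_1^T\in\mathfrak g\}$. Write $M\in\mathfrak g$ as $M=M_0+e_1\phi^T+ye_1^T$, where $M_0$ commutes with $E_{11}$ and $\phi_1=y_1=0$. The three terms belong to different eigenvalues of $\operatorname{ad}E_{11}$, so each lies in $\mathfrak g$.

Thus $y\in\mathcal X$. For $x\in\mathcal X$, the bracket $[M_0,xe_1^T]=(M_0x-M_{11}x)e_1^T$ shows that $M_0x\in\mathcal X$. Hence $\mathbb Re_1+\mathcal X$ is invariant under $\mathfrak g$. By Assumption 2, all $E_{i1}$ lie in $\mathfrak g$. The transposed system is also irreducible, so all $E_{1i}$ lie in $\mathfrak g$.

Bracketing with $E_{11}\in\mathfrak h$ shows that these matrices lie in $\mathfrak h$. Together with $E_{11}$, they generate $\mathfrak{gl}_n(\mathbb R)$.

2) The complexification $\mathfrak g_{\mathbb C}$ acts irreducibly on $\mathbb C^n$. Otherwise, by Assumption 2, $\mathbb C^n$ would be the direct sum of an invariant subspace and its conjugate, and $B_1$ would have even rank. As an irreducible subalgebra of $\mathfrak{sl}_n(\mathbb C)$, the algebra $\mathfrak g_{\mathbb C}$ is semisimple.

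We use the following result [25, Thm. 1.4]. *If a semisimple Lie algebra of complex matrices acts irreducibly on $\mathbb C^n$, and is normalized by a matrix $\gamma$ with $\operatorname{rank}(\gamma-I)=1$ and $\det\gamma=1$, then it is $\mathfrak{sl}_n(\mathbb C)$ or the algebra of a symplectic form.*

Apply this with $\gamma=e^{B_1}$. In the first case, $\mathfrak g=\mathfrak{sl}_n(\mathbb R)$ by dimension, which is symplectic if $n=2$. In the second case, the real or imaginary part of the form is a nonzero real alternating form $\omega$ preserved by $\mathfrak g$. It is nondegenerate by Assumption 2, so $\mathfrak g=\mathfrak{sp}(\omega)$ by dimension. In both cases $\mathfrak g$ is simple, and thus $\mathfrak h=\mathfrak g$. ∎

## Appendix C: Proof of Proposition 4

Subtracting a multiple of $I$ from $A$, we may assume $\operatorname{tr}A=0$. By Lemma 2, all words lie in the connected group $G=\mathrm{SL}_n(\mathbb R)$ with $n\ge3$, or $G=\mathrm{Sp}(\omega)$. Let $\Sigma_T\subseteq G$ be the set of matrices given by words of duration $T$. We first show that $\Sigma_T=G$ for every $T>0$, and then adjust the charge. The orbits of $G$ used below are locally closed, so the orbit maps are open onto them.

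*Step 1: $\Sigma_T$ has nonempty interior in $G$.* This is a standard accessibility argument [26]. Since $\mathfrak h=\mathfrak g$, the group $G$ is the union of the images of the countably many analytic maps
$$
\psi(s,\tau)=e^{s_rB_{l_r}(\tau_r)}\cdots e^{s_1B_{l_1}(\tau_1)},\qquad (s,\tau)\in\mathbb R^{2r}.
$$
By Sard's theorem, one of them is a submersion at some point, and hence on a dense set. This set contains a point with $0<\tau_1<\dots<\tau_r<T$. Near that point, $e^{TA}\psi(s,\tau)\in\Sigma_T$.

*Step 2: Impulses that fix given vectors.* Write $B_1=bc^T$. For $h\in G$, put $b_h=h^{-1}b$ and $c_h=h^Tc$, so that
$$
e^{sB_1}h=h(I+s\,b_hc_h^T). \tag{9}
$$
Let $\mathcal O$ be the orbit of all pairs $(b_h,c_h)$. For $\mathrm{SL}_n$, it consists of all pairs of nonzero vectors $(b',c')$ with $c'^Tb'=0$. For $\mathrm{Sp}(\omega)$, we have $c^T=\xi\,\omega(b,\cdot)$ for some $\xi\ne0$, and $\mathcal O$ consists of all pairs $(b',\xi\,\omega(b',\cdot))$ with $b'\ne0$.

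Let $X=[\,Y\ \ x\,]$ be an $n\times k$ matrix of rank $k$, with last column $x$. Define
$$
Z=\begin{cases}\mathbb R^n, & G=\mathrm{SL}_n,\ k<n,\\ \operatorname{range}Y, & G=\mathrm{SL}_n,\ k=n,\\ \{z:\omega(z,y)=0\text{ for all }y\in\operatorname{range}Y\}, & G=\mathrm{Sp}(\omega).\end{cases}
$$
Since $G$ preserves the determinant or $\omega$, we have
$$
h\in G,\ hY=Y\ \Longrightarrow\ hx\in x+Z. \tag{10}
$$
The set $\mathcal O_Y=\{(b',c')\in\mathcal O: c'^TY=0\}$ is nonempty. We claim:

(∗) *For every nonempty relatively open $\Omega\subseteq\mathcal O_Y$, the vectors $b'$ with $(b',c')\in\Omega$ and $c'^Tx\ne0$ span $Z$.*

For $\mathrm{Sp}(\omega)$, the vectors $b'$ fill an open subset of $Z$. The functional $\omega(\cdot,x)$ is not zero on $Z$, because $x\notin\operatorname{range}Y$. This proves (∗) in that case.

For $\mathrm{SL}_n$, the vectors $c'$ with $c'^Tx\ne0$ fill a nonempty open subset of $(\operatorname{range}Y)^\perp$. For each of them, $b'$ fills an open subset of the hyperplane $\ker c'^T$. If $k=n$, this hyperplane is $Z$. If $k<n$, two different hyperplanes occur, and they span $\mathbb R^n$.

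*Step 3: Steering one column at a time.* We prove by induction on $k$ that
$$
\Sigma_TX=GX\quad\text{for all }T>0\text{ and all }n\times k\text{ matrices }X\text{ of rank }k. \tag{11}
$$
The case $k=0$ is trivial. Assume (11) for $k-1$, and let $X=[\,Y\ \ x\,]$.

For any $\theta>0$ and $h_0\in G$, the pairs $(b_h,c_h)$ with $h\in\Sigma_\theta h_0$ contain a nonempty open subset of $\mathcal O_Y$. To see this, take an open set $O\subseteq\Sigma_{\theta/2}$, a point $o\in O$, and $h_*\in G$ with $c^Th_*Y=0$. By induction, some $g\in\Sigma_{\theta/2}$ satisfies $goh_0Y=h_*Y$. The image of $gOh_0$ in $\mathcal O$ is then open and meets $\mathcal O_Y$.

Let $d=\dim Z$ and $\theta=T/(2d+2)$. By this observation and (∗), we can successively choose $g_1,\dots,g_d\in\Sigma_\theta$ such that the pairs $(\hat b_a,\hat c_a):=(b_{h_a},c_{h_a})$, with $h_a=g_a\cdots g_1$, satisfy
$$
\hat c_a^TY=0,\qquad \hat c_a^Tx\ne0,\qquad \operatorname{span}\{\hat b_1,\dots,\hat b_d\}=Z .
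$$
Given $f\in G$, use the induction hypothesis to choose $g_{d+1}\in\Sigma_\theta$ such that $h:=g_{d+1}h_d$ satisfies $hY=fY$. By (9),
$$
g(s):=g_{d+1}e^{s_dB_1}g_d\cdots e^{s_1B_1}g_1=h\,(I+s_d\hat b_d\hat c_d^T)\cdots(I+s_1\hat b_1\hat c_1^T).
$$
This word has duration $T/2$, and $g(s)Y=fY$ for all $s$. For $z\in\mathbb R^d$, set
$$
s_a=\frac{z_a}{\hat c_a^T\big(x+\sum_{i<a}z_i\hat b_i\big)} .
$$
The denominators are affine in $z$ and nonzero at $z=0$, so they are nonzero on a dense set. On that set,
$$
g(s)x=h\Big(x+\sum_az_a\hat b_a\Big).
$$
By (10), $fx\in h(x+Z)$. Hence $fX$ lies in the closure of $\Sigma_{T/2}X$, and so $\Sigma_{T/2}X$ is dense in $GX$.

By Step 1, the set $\Sigma_{T/2}^{-1}fX$ has nonempty interior in $GX$. It therefore meets $\Sigma_{T/2}X$, which gives $fX\in\Sigma_TX$. This proves (11). Taking $X=I$ gives $\Sigma_T=G$.

*Step 4: Zero charge.* The description of $\mathcal O$ applies to every $B_l$. It provides $D_l\in G$ with $D_lB_lD_l^{-1}=2B_l$. Represent $D_l$ and $D_l^{-1}$ by fixed words of duration $T/(2m)$. For all $s_1,\dots,s_m$, the word
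$$
\prod_{l=1}^m D_l\,e^{s_lB_l}D_l^{-1}e^{-2s_lB_l}
$$
equals $I$ and has duration $T$. Its charge is a fixed vector minus $(s_1,\dots,s_m)$, so a suitable choice of $s$ makes it zero. ∎

## References

[1] S. M. Meerkov, "Principle of vibrational control: Theory and applications," *IEEE Trans. Autom. Control*, vol. 25, 1980.

[2] R. Bellman, J. Bentsman, and S. M. Meerkov, "On vibrational stabilizability of nonlinear systems," *J. Optim. Theory Appl.*, vol. 46, 1985.

[3] L. Arnold, H. Crauel, and V. Wihstutz, "Stabilization of linear systems by noise," *SIAM J. Control Optim.*, vol. 21, 1983.

[4] S. M. Meerkov and M. Yu. Tsytkin, "The effectiveness of the method of vibrational control for dynamic systems described by a differential equation of order $n$," *Autom. Remote Control*, vol. 36, 1975.

[5] G. M. Rozenblat, "Vibrational stabilization of unstable systems described by a differential equation of arbitrary order," *Autom. Remote Control*, vol. 46, 1985.

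[6] J. Kao and V. Wihstutz, "Stabilization of companion form systems by mean zero noise," *Stochastics Stochastics Rep.*, vol. 49, 1994.

[7] P. T. Kabamba, S. M. Meerkov, and E.-K. Poh, "Pole placement capabilities of vibrational control," *IEEE Trans. Autom. Control*, vol. 43, 1998.

[8] A. M. Nobili, Y. Qin, C. A. Avizzano, D. S. Bassett, and F. Pasqualetti, "Vibrational stabilization of complex network systems," arXiv:2308.05823, 2023.

[9] Y. Qin, F. Pasqualetti, D. S. Bassett, and M. van Gerven, "Vibrational control of complex networks," arXiv:2408.08263, 2024.

[10] B. Gharesifard, "Stabilization of bilinear sparse matrix control systems using periodic inputs," *Automatica*, vol. 77, 2017.

[11] M.-A. Belabbas, V. Bivziuk, D. Liberzon, and V. Zharnitsky, "Stability of non-autonomous linear systems with restricted connectivity," arXiv:2612.14074, 2026.

[12] R. Brockett, "A stabilization problem," in *Open Problems in Mathematical Systems and Control Theory*. Springer, 1999.

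[13] J. F. C. Kingman, "A convexity property of positive matrices," *Quart. J. Math.*, vol. 12, 1961.

[14] V. Hutson, W. Shen, and G. T. Vickers, "Estimates for the principal spectrum point for certain time-dependent parabolic operators," *Proc. Amer. Math. Soc.*, vol. 129, 2001.

[15] J. Clairambault, S. Gaubert, and B. Perthame, "An inequality for the Perron and Floquet eigenvalues of monotone differential systems and age structured equations," arXiv:0704.3820, 2007.

[16] L. A. B. San Martin and P. A. Tonelli, "Semigroup actions on homogeneous spaces," *Semigroup Forum*, vol. 50, 1995.

[17] E. V. Castelani, J. A. N. Cossich, A. J. Santana, and E. C. Viscovini, "Invariant cones for semigroups and controllability of bilinear control systems," arXiv:2107.11475, 2021.

[18] E. Weiss and M. Margaliot, "A generalization of linear positive systems with applications to nonlinear systems: Invariant sets and the Poincaré–Bendixson property," *Automatica*, vol. 123, 2021.

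[19] A. Berman and R. J. Plemmons, *Nonnegative Matrices in the Mathematical Sciences*. SIAM, 1994.

[20] J. Bochi and M. Viana, "The Lyapunov exponents of generic volume-preserving and symplectic maps," *Ann. of Math.*, vol. 161, 2005.

[21] C.-T. Lin, "Structural controllability," *IEEE Trans. Autom. Control*, vol. 19, 1974.

[22] J. Mallet-Paret and H. L. Smith, "The Poincaré–Bendixson theorem for monotone cyclic feedback systems," *J. Dynam. Differential Equations*, vol. 2, 1990.

[23] R. M. Wilson, "Graph puzzles, homotopy, and the alternating group," *J. Combin. Theory Ser. B*, vol. 16, 1974.

[24] P. C. Bell, J.-C. Delvenne, R. M. Jungers, and V. D. Blondel, "The continuous Skolem–Pisot problem," *Theoret. Comput. Sci.*, vol. 411, 2010.

[25] N. M. Katz, *Exponential Sums and Differential Equations*. Princeton Univ. Press, 1990.

[26] H. J. Sussmann and V. Jurdjevic, "Controllability of nonlinear systems," *J. Differential Equations*, vol. 12, 1972.
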